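\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\AA{{\bf A}}
\def\KK{{\bf K}}
\def\NN{\mathcal{N}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\Large\bf Reconstruction at the optimal resolution for multi-wave imaging\\ in media with power-law attenuation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\renewcommand{\abstractname}{}
\begin{abstract}
\noindent{\sc Abstract.} We consider TAT/PAT in a heterogeneous medium whose attenuation grows like the power $\beta\in(0,1)$ of the frequency. The model is a wave equation with fractional damping of order $1+\beta$ and Lipschitz coefficients of any size. Under a convexity condition on the sound speed, we prove that boundary data recorded for a finite time, with noise level $\delta$, determine a source of smoothness $s$ up to an error $|\log\delta|^{-s/\beta}$. For $s\le1$, a Neumann series built on the dissipative time reversal of Palacios attains this error. We show that the exponent is optimal, by proving matching upper and lower bounds for the singular values.
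\end{abstract}

\noindent{\it Keywords:} Multiwave imaging; Neumann series; fractional damping; logarithmic stability
\bigskip

\centerline{\sc 1. Introduction}

In {\it thermoacoustic} and {\it photoacoustic tomography} (TAT/PAT) a short pulse heats the tissue, and the ultrasound emitted in response is recorded at the surface. The acoustic part of the problem is to find the initial pressure from this record. For a lossless medium with variable sound speed, Stefanov and Uhlmann \cite{SU} did so by time reversal and a Neumann series.

Tissue is not lossless. It absorbs sound at a rate that grows like a power of the frequency, which is commonly modeled by fractional time derivatives \cite{Szabo}. The pressure then solves
\begin{equation}\label{model}
\big(\partial_t^2+a(x)\partial_t^{\alpha}-c^2(x)\Delta\big)u=f(x)\delta'(t),\qquad u=0\ \text{ for }t<0,
\end{equation}
and a wave of high frequency $\omega$ decays at a rate proportional to $a|\omega|^{\alpha-1}$.

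When $\alpha\le1$ this rate is bounded, and the problem is well understood. For $\alpha=1$, Homan \cite{Homan} obtained a Neumann series for small $a$. Palacios \cite{P16} removed the smallness by replacing $a$ with $-a$ in the backward problem, so that the time-reversed wave also loses energy. Smooth memory kernels were treated in \cite{AP18}. For $\alpha<1$, Huang, Kian, Soccorsi and Yamamoto \cite{HKSY} proved Lipschitz stability; see also \cite{AP25}.

Attenuation that really grows with the frequency corresponds to $1<\alpha<2$, and \cite{HKSY} leaves this range as an open problem. For homogeneous media, Elbau, Scherzer and Shi \cite{ESS} proved an upper bound of stretched exponential type for the singular values, so Lipschitz stability cannot be expected. Uniqueness for constant damping coefficients is studied in \cite{KR}, iterative methods for homogeneous attenuation in \cite{HKN}, and a backward problem that does not use boundary data in \cite{CLX}. In practice one amplifies the waves during time reversal and filters out the high frequencies \cite{TZC}, and there are physical arguments for a resolution limit \cite{Burg}. For variable coefficients we know of no stability estimate from boundary data and no convergence rate for a reconstruction method.

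In this article we find the sharp modulus of stability for $\alpha=1+\beta\in(1,2)$, and a Neumann series that attains it. In rough terms, at noise level $\delta$ one can recover the frequencies up to $|\log\delta|^{1/\beta}$ and no more. The measurement time is finite and does not depend on the attenuation.

The series rests on the idea of \cite{P16}. Undoing the attenuation would multiply the frequency $\omega$ by $\exp(C|\omega|^\beta)$, whereas the backward problem with reversed damping is well posed and has an exact energy balance. As in \cite{P16}, one is left with bounding from below the energy that reaches the detectors. Geometric optics cannot do this here, because that energy is smaller than the error of a smooth parametrix. We regularize the wave with a Gaussian in time, a device that goes back to Robbiano \cite{Rob} and Tataru \cite{Tat}, and obtain an entire function of $t$. At a point where a weighted norm of this function is largest, the nonlocal equation reduces to a Helmholtz equation at one complex frequency. There a Carleman estimate with parameter of size $|\omega|^\beta$ applies. The form of our main inequality is modeled on \cite{LL}, and low frequencies are handled by the compactness--uniqueness argument of \cite{BLR}.

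We assume that data are taken on the whole boundary (in \cite{HKSY} a part suffices) and that the metric has a convex function. We do not find the shortest measurement time. The reconstruction is set in an enclosure with absorbing walls, as in \cite{AM,NK,P22}. The stability estimate also holds in free space and with Dirichlet conditions (Remark \ref{other}).
\bigskip

\centerline{\sc 2. Preliminaries}

Let $\Omega\subset\RR^n$, $n\ge2$, be a bounded domain with smooth boundary and outer normal $\nu$. Let $c\in C^\infty(\overline\Omega)$ be positive and fix $0<\beta<1$. We allow a finite sum of damping terms, with symbol
$$M(z)=\sum_j a_j(x)z^{\alpha_j(x)},\qquad a_j\ge0,\quad 0\le\alpha_j\le1+\beta .$$
The functions $a_j,\alpha_j$ are Lipschitz, and each $\alpha_j$ is either constant or has maximum less than $1+\beta$. The operator $M(\partial_t)$ acts on functions vanishing in the far past, and multiplies their Laplace transform by $M(z)$. The symbol is holomorphic on the Riemann surface $\mathcal R$ of $\log z$, and for some $m\ge1$,
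\begin{equation}\label{symbol}
|M(z)|\le m\max(1,|z|)^{1+\beta}\ \text{ on }\mathcal R,\qquad
|\nabla_xM(z)|\le m|z|^{1+\beta}\ \text{ if }|z|\ge1,\ |\arg z|\le\pi .
\end{equation}
It is dissipative, in the sense that $\Re(M(z)/z)\ge0$ for $|\arg z|<\pi/2$.

Let $H=L^2(\Omega;c^{-2}dx)$, with norm $\|\cdot\|$. The operator $L=-c^2\Delta$ with Neumann condition is self-adjoint in $H$. Denote by $\Pi_I$ the spectral projections of $\sqrt L$, and by $H_s$ the space with norm $\|f\|_s=\|(1+L)^{s/2}f\|$. Thus $H_s=H^s(\Omega)$ for $0\le s\le1$, and $H_{-1}$ is the dual of $H^1(\Omega)$. We put
$$q(z)=z^2+M(z),\qquad P(z)=L+q(z),$$
and for a bounded function $\gamma\ge0$ on $\partial\Omega$ we introduce the symmetric bilinear form
$$B_z(v,\psi)=\int_\Omega\big(\nabla v\cdot\nabla\psi+c^{-2}q(z)v\psi\big)dx+z\int_{\partial\Omega}\gamma v\psi\,dS .$$
For $\gamma=0$ this is the form of $P(z)$.

\begin{lemma}\label{res}
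Let $f\in H_{-1}$.

{\rm(a)} If $\Re z\ge1$, there is a unique $v\in H_1$ with $B_z(v,\cdot)=f$, and $\|v\|_1\le|z|\|f\|_{-1}$.

{\rm(b)} If $z\in\mathcal R$, $|z|\ge1$ and $|\Re z|\ge2m|z|^\beta$, then $P(z)$ is invertible and
$$\|P(z)^{-1}\|_{H\to H}\le\frac2{|z||\Re z|},\qquad \|P(z)^{-1}f\|\le\frac{2\|f\|_{-1}}{|\Re z|},\qquad \|P(z)^{-1}f\|_1\le C|z|^2\|f\|_{-1}.$$
\end{lemma}

\begin{proof}
Part (a) follows from $\Re\big(\bar zB_z(v,\bar v)\big)\ge\|v\|_1^2$ and the Lax--Milgram lemma. For (b), let $p$ be real. One of the numbers $z\pm ip$ has modulus at least $(|z|^2+p^2)^{1/2}$, and the other at least $|\Re z|$. So $R_0(z)=(z^2+L)^{-1}$ satisfies the first two bounds without the factor 2, and $\|R_0M\|\le1/2$. Now use $P^{-1}=(1+R_0M)^{-1}R_0$. The third bound follows from the equation.
\end{proof}

The solution in (a) is holomorphic in $z$ and polynomially bounded. Evolution problems with zero past are therefore uniquely solved by the Laplace transform, among distributions of exponential growth in $t$. They are causal: the solution for $t<T$ depends only on the sources for $t<T$.
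\bigskip

\centerline{\sc 3. Main result}

Fix a positive continuous function $\gamma$ on $\partial\Omega$. For $f\in H$, let $u$ solve
\begin{equation}\label{forward}
\left\{\begin{array}{rcll}
(\partial_t^2+M(\partial_t)-c^2\Delta)u&=&f\delta'(t)&\text{in }\RR\times\Omega,\\
\partial_\nu u+\gamma\partial_tu&=&0&\text{on }\RR\times\partial\Omega,\\
u&=&0&\text{for }t<0,
\end{array}\right.
\end{equation}
that is, $B_z(\hat u,\cdot)=zf$. The measurement operator is $\Lambda f=u|_\Sigma$, where $\Sigma=(0,T)\times\partial\Omega$. We give $L^2(\Sigma)$ the norm $\|g\|_\Sigma^2=2\int_\Sigma\gamma|g|^2dtdS$.

Given data $g$, we solve the backward problem
\begin{equation}\label{backward}
\left\{\begin{array}{rcll}
(\partial_t^2+M(-\partial_t)-c^2\Delta)v&=&0&\text{in }\RR\times\Omega,\\
\partial_\nu v-\gamma\partial_tv&=&-2\gamma g&\text{on }\RR\times\partial\Omega,\\
v&=&0&\text{for }t>T.
\end{array}\right.
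\end{equation}
Here $M(-\partial_t)$ is $M(\partial_t)$ conjugated by the reflection of time, so it has memory of the future. When $M(z)=az$ it equals $-a\partial_t$, as in \cite{P16}. The time reversal operator and the error operator are
$$\AA g=\partial_tv(0),\qquad \KK=\text{Id}-\AA\Lambda .$$
We will see that $\Lambda:H\to L^2(\Sigma)$ and $\AA:L^2(\Sigma)\to H$ are bounded.

Our geometric assumption is that there is $\varphi\in C^\infty(\overline\Omega)$ such that
\begin{equation}\label{convex}
\text{Hess}\,\varphi>0\ \text{ in }\overline\Omega\ \text{ for the metric }c^{-2}dx^2,\qquad \partial_\nu\varphi>0\ \text{ on }\partial\Omega .
\end{equation}
For example, $\varphi=|x|^2$ works if $\Omega$ is strictly star-shaped about the origin and $\nabla\log c$ is not too large. We normalize $\min\varphi=0$ and write $\varphi_1=\max\varphi$.

\begin{theorem}\label{main}
Assume \eqref{convex}. There is $T_0<\infty$, depending only on $\Omega$ and $c$, such that the following holds for $T\ge T_0$.

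{\rm(a)} For all $f\in H$ and $\lambda\ge1$,
\begin{equation}\label{weak}
\|f\|_{-1}\le Ce^{C\lambda^\beta}\|\Lambda f\|_\Sigma+C\lambda^{-1}\|f\| .
\end{equation}
For every $s>0$ and every nonzero $f\in H_s$,
\begin{equation}\label{log}
\|f\|\le C_s\|f\|_s\Big[\log\Big(2+\frac{\|f\|_s}{\|\Lambda f\|_\Sigma}\Big)\Big]^{-s/\beta}.
\end{equation}

{\rm(b)} We have $0\le\KK\le\text{\rm Id}$, and for every $f\in H$,
$$f=\sum_{j=0}^\infty\KK^j\AA g,\qquad g:=\Lambda f,$$
with convergence in $H$. If $f\in H_s$ with $0<s\le1$, and $\|g^\delta-\Lambda f\|_\Sigma\le\delta$, then for $N\ge2$,
\begin{equation}\label{rate}
\Big\|f-\sum_{j<N}\KK^j\AA g^\delta\Big\|\le C(\log N)^{-s/\beta}\|f\|_s+\sqrt N\,\delta .
\end{equation}
\end{theorem}

For $\|f\|_s\le1$, stopping at $N\approx1/\delta$ gives an error of order $|\log\delta|^{-s/\beta}$. The next theorem shows that no method does better.

\begin{theorem}\label{sharp}
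In the setting of Theorem \ref{main}, suppose that $c$, $a_j$, $\alpha_j$ are constant in some ball $D'\subset\Omega$, and that one term has $a_j>0$ and $\alpha_j=1+\beta$ there. Let $D$ be a ball with $\overline D\subset D'$. Then the singular values $\mu_1\ge\mu_2\ge\dots$ of $\Lambda|_{L^2(D)}$ satisfy
$$C^{-1}\exp(-Ck^{\beta/n})\le\mu_k\le C\exp(-k^{\beta/n}/C).$$
Moreover, for each $s>0$ and all small $\delta$ there is $f\in C_0^\infty(D)$ with
$$\|f\|_s\le1,\qquad\|\Lambda f\|_\Sigma\le\delta,\qquad\|f\|\ge C_s^{-1}|\log\delta|^{-s/\beta}.$$
\end{theorem}
\bigskip

\centerline{\sc 4. Wave packets in complex time}

\noindent{\bf 4.1 A Carleman estimate.}
The attenuation has size $\omega^{1+\beta}$ at frequency $\omega$. If it were treated as a perturbation, the Carleman parameter would have to be of size $\omega^{2\beta}$. We keep it inside the commutator in the usual computation.

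\begin{lemma}\label{carl}
There are $C_0$, depending only on $\Omega,c,\varphi$, and $Q_0$, depending also on $m$ and $\beta$, with the following property. If $\omega\ge1$, $Q_0\omega^\beta\le\tau\le\omega/Q_0$ and $|z-i\omega|\le\tau$, then for all $v\in H_2$,
$$\tau^{1/2}\omega\|e^{\tau\varphi}v\|\le C_0\|e^{\tau\varphi}P(z)v\|+C_0\tau^{1/2}\omega\|e^{\tau\varphi}v\|_{L^2(\partial\Omega)} .$$
\end{lemma}

\begin{proof}
In this proof all operators, normals and measures refer to the metric $c^{-2}dx^2$, and $C$ is independent of $m$. Put $y=e^{\tau\varphi}v$, so that $\partial_\nu y=\tau(\partial_\nu\varphi)y$. Write $e^{\tau\varphi}(-\Delta+q)v=Sy+S'y$, where
$$S=-\Delta+V,\qquad V=\Re q-\tau^2|\nabla\varphi|^2,\qquad S'=\tau(2\nabla\varphi\cdot\nabla+\Delta\varphi)+i\Im q .$$
For $Q_0$ large, \eqref{symbol} gives $-2\omega^2\le V\le-\omega^2/2$, $|\nabla V|\le C(\tau^2+m\omega^{1+\beta})$ and $|\nabla\Im q|\le Cm\omega^{1+\beta}$. Integration by parts yields
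\begin{align*}
2\Re(Sy,S'y)={}&\int_\Omega\Big(4\tau\,\text{Hess}\,\varphi(\nabla y,\nabla\bar y)+2\tau\Re(\bar y\nabla\Delta\varphi\cdot\nabla y)\\
&\qquad-2\tau(\nabla\varphi\cdot\nabla V)|y|^2+2\Im(\bar y\nabla\Im q\cdot\nabla y)\Big)\\
&+2\tau\int_{\partial\Omega}\Big(\partial_\nu\varphi\,(|\nabla y|^2+V|y|^2)-\Re\big(\partial_\nu y\,(2\nabla\varphi\cdot\nabla\bar y+\bar y\Delta\varphi)\big)\Big).
\end{align*}
Since $\partial_\nu\varphi>0$, the boundary term is at least $-C\tau\omega^2\|y\|^2_{L^2(\partial\Omega)}$. Let $\mathcal E=\tau(\|\nabla y\|^2+\omega^2\|y\|^2)$. The last three interior terms are bounded by
$$C\Big(\frac1\omega+\frac{\tau^2}{\omega^2}+\frac m{\omega^{1-\beta}}+\frac{m\omega^\beta}\tau\Big)\mathcal E .$$
Computing $\Re(Sy,y)$ shows that $\mathcal E\le C\big(\tau\|\nabla y\|^2+\|Sy\|^2+\tau^2\|y\|^2_{L^2(\partial\Omega)}\big)$. So \eqref{convex} gives, for $Q_0$ large,
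$$\mathcal E\le C\|Sy+S'y\|^2+C\tau\omega^2\|y\|_{L^2(\partial\Omega)}^2 .$$
Finally, $L$ differs from $-\Delta$ by a smooth vector field. Its contribution is at most $C\mathcal E/\tau$ and is absorbed.
\end{proof}

We can now fix the measurement time:
$$\kappa=\min\{(30C_0)^{-2},(64\varphi_1)^{-1}\},\qquad T_0=16(\varphi_1/\kappa)^{1/2}.$$
In the rest of this section $T=T_0$.
\bigskip

\noindent{\bf 4.2 The wave packets.}
We work with reflecting walls. For $f\in H_{-1}$, let $w$ be the distribution with Laplace transform $W(z)=P(z)^{-1}f$. Let $J$ denote integration in time from $-\infty$, and fix an integer $k_0\ge3$. By Lemma \ref{res}(a), $J^{k_0}w$ is continuous in $t$ and $\|J^{k_0}w(t)\|_1\le Ce^t\|f\|_{-1}$. We measure the data by
$$\NN(f)=\|J^{k_0}w\|_{L^2(\Sigma)}.$$
To remove the rough part of $W$ we put
\begin{equation}\label{F}
f_1=W(1),\qquad F(z)=W(z)-f_1=P(z)^{-1}\big(q(1)-q(z)\big)f_1\in H_2 .
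\end{equation}

Let $R\ge T$ be given. We choose, in this order, $\varepsilon>0$ small, $Q\ge4m/\varepsilon$ large and $\omega_0$ large. Each depends on the earlier ones, on $R$ and on the medium. Consider parameters
\begin{equation}\label{param}
\omega\ge\omega_0,\qquad Q\omega^\beta\le h\le\omega/Q,\qquad \sigma=\varepsilon h,\qquad r=\sqrt{h\omega}.
\end{equation}
Since $h\ge\omega^\beta$, a factor $C\omega^C$ is bounded by any fixed positive power of $e^h$. We use this without comment.

Let $\Gamma$ consist of the two segments $\Re z=\pm\sigma$, $|\Im z-\omega|\le r$, the right one oriented upward and the left one downward. Lemma \ref{res}(b) applies on $\Gamma$, with the principal branch of $M$. For $t\in\CC$ define
$$U(t)=\frac1{2\pi i}\int_\Gamma k_t(z)F(z)\,dz,\qquad k_t(z)=\exp\Big(\frac{(z-i\omega)^2}{2h}+(z-i\omega)t\Big).$$
For $z=i\omega+x+iy$ we have
\begin{equation}\label{kernel}
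|k_t(z)|=\exp\Big(\frac{x^2-y^2}{2h}+x\Re t-y\Im t\Big).
\end{equation}
Hence $U$ is entire and
\begin{equation}\label{apriori}
\|U(t)\|_1\le C\omega^3E(t),\qquad E(t):=\exp\Big(\frac{\sigma^2}{2h}+\sigma|\Re t|+\frac h2(\Im t)^2\Big)\|f\|_{-1}.
\end{equation}
If $|\Im t|\le T$ and $|y|\ge r$, then
\begin{equation}\label{tail}
-\frac{y^2}{2h}-y\Im t\le-\frac{y^2}{4h}\le-\frac\omega4 .
\end{equation}

For positive times, $U$ is close to the Gaussian regularization of $w$,
$$Y(t)=\frac1{2\pi i}\int_{\Re z=\sigma}k_t(z)W(z)\,dz=\sqrt{\frac h{2\pi}}\int e^{-h(t-t')^2/2-i\omega t'}w(t')\,dt' .$$

\begin{lemma}\label{trace}
If $T/4\le\Re t\le R$ and $|\Im t|\le T$, then
$$\|U(t)-Y(t)\|_1\le C\omega^Ce^{h(\Im t)^2/2}e^{-hT^2/32}\|f\|_{-1}.$$
If also $\Re t\le3T/4$, then
$$\|U(t)\|_{L^2(\partial\Omega)}\le C\omega^Ce^{h(\Im t)^2/2}\big(\NN(f)+e^{-hT^2/32}\|f\|_{-1}\big).$$
\end{lemma}

\begin{proof}
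By Cauchy's theorem, the integral of $k_tf_1$ over $\Gamma$ equals an integral over the two horizontal segments joining the ends of $\Gamma$. By \eqref{tail}, this term and the part of $Y$ with $|y|\ge r$ are at most $C\omega^Ce^{-\omega/4}E(t)$, which is acceptable for large $Q$. What remains is the integral of $k_tW$ over the left segment. Move it to $x=-hT/4$, using Lemma \ref{res}(b). The horizontal pieces are again controlled by \eqref{tail}. On the new segment \eqref{kernel} gives $|k_t|\le\exp(h(\Im t)^2/2-hT^2/32)$. This proves the first bound.

For the second, integrate by parts $k_0$ times in the last expression for $Y$. The range $0\le t'\le T$ is controlled by $\NN(f)$, and for $t'\ge T$ we have $t'-\Re t\ge T/4$.
\end{proof}

The next lemma replaces the nonlocal operator by its symbol at a single point.

\begin{lemma}\label{max}
Let $\rho\ge1$ be a bounded function on $\Omega$ and let $\Psi:\CC\to\RR$. Suppose that $e^{-\Psi(t)}\|\rho U(t)\|$ attains its maximum over $\CC$ at $t_*$, that $|\Im t_*|\le T$, and that for some $\zeta$ with $|\zeta|\le hT$,
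$$\Psi(t_*+\xi)\le\Psi(t_*)+\Re(\zeta\xi)+h|\xi|^2\qquad\text{for all }\xi\in\CC .$$
Then
$$\|\rho P(i\omega+\zeta)U(t_*)\|\le15\,\omega\sqrt h\,\|\rho U(t_*)\|+\|\rho\|_\infty e^{-hT^2}E(t_*).$$
\end{lemma}

\begin{proof}
Put $z_*=i\omega+\zeta$ and $G(\xi)=e^{-\zeta\xi}U(t_*+\xi)$. By maximality, $\|\rho G(\xi)\|\le e^{h|\xi|^2}\|\rho U(t_*)\|$. Cauchy's inequality on the circle $|\xi|^2=j/2h$ gives, for $j\ge1$,
$$\|\rho G^{(j)}(0)\|\le(2ehj)^{j/2}\|\rho U(t_*)\| .$$
On the other hand,
$$G^{(j)}(0)=\frac1{2\pi i}\int_\Gamma(z-z_*)^jk_{t_*}(z)F(z)\,dz .$$

On the disc $|z-z_*|\le\omega/2$ we have $|q|\le3\omega^2$. The Taylor coefficients $q_j(x)$ of $q$ at $z_*$ therefore satisfy $|q_j|\le3\omega^2(2/\omega)^j$. On $\Gamma$ we have $|z-z_*|\le2r$, so there
$$P(z)=P(z_*)+\sum_{1\le j\le h}q_j(z-z_*)^j+\tilde q(z),\qquad|\tilde q(z)|\le6\omega^2\big(4Q^{-1/2}\big)^h .$$
Apply this identity to $k_{t_*}F$, integrate over $\Gamma$ and use \eqref{F}:
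$$P(z_*)U(t_*)=-\sum_{1\le j\le h}q_jG^{(j)}(0)-\frac1{2\pi i}\int_\Gamma\tilde q\,k_{t_*}F\,dz+\frac1{2\pi i}\int_\Gamma\big(q(1)-q(z)\big)k_{t_*}f_1\,dz .$$
Since $h/\omega\le1/Q$ is small,
$$\sum_{1\le j\le h}3\omega^2\Big(\frac{2\sqrt{2ehj}}\omega\Big)^j\le6\sqrt{2e}\,\omega\sqrt h\sum_{j\ge1}\sqrt j\Big(\frac{2\sqrt{2e}}Q\Big)^{j-1}\le15\,\omega\sqrt h .$$
The last integrand is holomorphic between the two segments, so that integral can be moved to the horizontal sides, where \eqref{tail} holds. The two integrals thus have norm at most $C\omega^C\big((4Q^{-1/2})^h+e^{-Qh/4}\big)E(t_*)$. For large $Q$ this is at most $e^{-hT^2}E(t_*)$.
\end{proof}
\bigskip

\noindent{\bf 4.3 Propagation of smallness.}
We use Lemma \ref{max} twice. The first use carries smallness from the boundary to the interior at time $T/2$. The second carries it to other times, including $t=0$.

\begin{proposition}\label{small}
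Let $\ell=T/32$. For parameters as in \eqref{param} and real $t$ with $|t|\le R$,
$$\|U(t)\|\le e^{2hT^2}\NN(f)+e^{-h\ell^2/8}\|f\|_{-1}.$$
\end{proposition}

\begin{proof}
{\it Step 1.} Take $\tau=h/\kappa$, $\rho=e^{\tau\varphi}$ and $\Psi(t)=h|t-T/2|^2$. Note that $\|\rho\|_\infty=e^{hT^2/256}$. By \eqref{apriori}, the function $e^{-\Psi}\|\rho U\|$ attains its maximum at some $t_*$. We claim that
\begin{equation}\label{claim}
e^{-\Psi(t_*)}\|\rho U(t_*)\|\le C\omega^Ce^{hT^2/256}\big(\NN(f)+e^{-hT^2/40}\|f\|_{-1}\big).
\end{equation}
If $|t_*-T/2|\ge T/4$, this follows from \eqref{apriori} for small $\varepsilon$.

Otherwise Lemma \ref{max} applies with $\zeta=2h\overline{(t_*-T/2)}$. Since $|\zeta|\le hT/2\le\tau$, Lemma \ref{carl} applies to $v=U(t_*)$ at $z=i\omega+\zeta$. Our choice of $\kappa$ gives $15C_0\sqrt h\le\tau^{1/2}/2$, so the first term in Lemma \ref{max} is absorbed, and
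$$\|\rho U(t_*)\|\le C\|\rho\|_\infty\big(\|U(t_*)\|_{L^2(\partial\Omega)}+e^{-hT^2}E(t_*)\big).$$
Lemma \ref{trace} now gives \eqref{claim}. Because $\frac1{40}-\frac2{256}>\frac1{64}$, we conclude that
\begin{equation}\label{middle}
\|U(t)\|\le e^{hT^2}\NN(f)+e^{-hT^2/64}\|f\|_{-1}\qquad\text{for }|t-T/2|\le T/16 .
\end{equation}

{\it Step 2.} Now take $\rho=1$ and
$$\Psi(t)=2\sigma\sqrt{\ell^2+(\Re t-T/2)^2}+h(\Im t)^2 .$$
For $\varepsilon\le\ell$, the Hessian of $\Psi$ is at most $2h$. We have
\begin{equation}\label{decay}
e^{-\Psi(t)}E(t)\le\exp\Big(\frac{\sigma^2}{2h}+\frac{\sigma T}2-\sigma|\Re t-T/2|-\frac h2(\Im t)^2\Big)\|f\|_{-1},
\end{equation}
so $e^{-\Psi}\|U\|$ attains its maximum at some $t_*$. We show that this maximum is at most
\begin{equation}\label{goal}
e^{hT^2}\NN(f)+e^{-h\ell^2/4}\|f\|_{-1}.
\end{equation}
If $|\Im t_*|\ge\ell$, use \eqref{apriori} and \eqref{decay} with $\varepsilon$ small. If $|\Im t_*|<\ell$ and $|\Re t_*-T/2|\le\ell$, use \eqref{middle}.

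In the remaining case, apply Lemma \ref{max} with $\zeta=(\partial_{\Re t}-i\partial_{\Im t})\Psi(t_*)$. Here $|\Re\zeta|\ge\sigma$, so Lemma \ref{res}(b) applies at $i\omega+\zeta$ and gives
$$\|U(t_*)\|\le\frac4{\omega\sigma}\Big(15\,\omega\sqrt h\,\|U(t_*)\|+e^{-hT^2}E(t_*)\Big).$$
The first term is absorbed, since $\sqrt h/\sigma=1/(\varepsilon\sqrt h)$ is small. The bound \eqref{goal} then follows from \eqref{decay}.

Finally, $\Psi(t)\le2\varepsilon h(\ell+R+T)\le h\ell^2/8$ for real $|t|\le R$, if $\varepsilon$ is small.
\end{proof}
\bigskip

\centerline{\sc 5. Proof of Theorem \ref{main}}

We start with the energy of the backward wave. Let $g$ be real, smooth and compactly supported in $(-\infty,T)\times\partial\Omega$. Put $\tilde g(t)=g(T-t)$ and $\tilde v(t)=v(T-t)$. Because of the signs in \eqref{backward}, $\tilde v$ solves a forward dissipative problem. Its Laplace transform $V$ satisfies
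\begin{equation}\label{V}
B_z(V,\psi)=-2\int_{\partial\Omega}\gamma\,\widehat{\tilde g}(z)\,\psi\,dS,\qquad\psi\in H_1 .
\end{equation}
In particular $\tilde v$ is smooth in $t$ with values in $H_1$. Testing with $2\partial_t\tilde v$, integrating over $(0,T)$ and completing the square on the boundary, we get
$$\|\AA g\|^2+\int_\Omega|\nabla v(0)|^2dx+2\int_0^T\big(M(\partial_t)\tilde v,\partial_t\tilde v\big)dt=\|g\|_\Sigma^2-\|\partial_tv-g\|_\Sigma^2 .$$
The third term is nonnegative. Indeed, by causality we may replace $\partial_t\tilde v$ by its restriction $p$ to $t<T$, for which $\hat p=O(1/|z|)$. With a factor $e^{-2\epsilon t}$ inserted, Plancherel's formula turns the term into a positive multiple of the convergent integral $\int_{\Re z=\epsilon}\Re\big(z^{-1}M(z)\hat p,\hat p\big)|dz|\ge0$. Then let $\epsilon\to0$. Hence $\|\AA g\|\le\|g\|_\Sigma$, whatever the size of the attenuation.

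Take $\psi=\hat u$ in \eqref{V} and use the symmetry of $B_z$. Inverting the Laplace transform at time $T$ gives
$$(f,\AA g)=2\int_{\RR\times\partial\Omega}\gamma\,ug\,dtdS .$$
So the trace of $u$ for $t<T$ is an $L^2$ function, and
\begin{equation}\label{adjoint}
\AA=\Lambda^*,\qquad 0\le\KK=\text{Id}-\Lambda^*\Lambda\le\text{Id}.
\end{equation}

The main step is a lower bound for the data.

\begin{proposition}\label{obs}
Let $T=T_0$. For all $f\in H_{-1}$ and $\lambda\ge1$,
$$\|f\|_{-1}\le Ce^{C\lambda^\beta}\NN(f)+C\|\Pi_{(\lambda,\infty)}f\|_{-1}.$$
\end{proposition}

\begin{proof}
{\it Step 1: one frequency window.} Let $\eta=(1-\beta)/2$ and $d=\lambda^{1-\eta}$. We show that for large $\lambda$,
\begin{equation}\label{window}
\|\Pi_{[\lambda,\lambda+d]}f\|_{-1}\le e^{C\lambda^\beta}\NN(f)+C\lambda^{-\eta}\|f\|_{-1}.
\end{equation}
Use Proposition \ref{small} with $R=T$, $t=0$, $h=2Q\lambda^\beta$ and any $\omega$ with $|\omega-\lambda|\le\lambda/4$. Let $\Gamma_x$ be the pair of segments $\Re z=\pm x$, $|\Im z-\lambda|\le\lambda/2$, oriented like $\Gamma$. By \eqref{tail} we can replace $\Gamma$ by $\Gamma_\sigma$, and obtain
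\begin{equation}\label{gauss}
\Big\|\int_{\Gamma_\sigma}e^{(z-i\omega)^2/2h}F(z)\,dz\Big\|\le Ce^{2hT^2}\NN(f)+Ce^{-h\ell^2/8}\|f\|_{-1}.
\end{equation}

These Gaussians are large on $\Gamma_\sigma$, so we average them. Fix an integer $l\ge1/\eta$ and put
$$\chi(\omega)=\exp\Big(-\Big(\frac{\omega-\lambda}d\Big)^{2l}\Big),\qquad\Xi(z)=\frac1{\sqrt{2\pi h}}\int_\RR\chi(\omega)e^{(z-i\omega)^2/2h}d\omega .$$
A shift of contour gives $\Xi(ip)=(2\pi)^{-1/2}\int\chi(p+\sqrt h\,y)e^{-y^2/2}dy$ for all $p\in\CC$. We have $\sqrt h\le d$, and $|\chi(p)|\le C\exp\big(-\frac12|(\Re p-\lambda)/d|^{2l}\big)$ for $|\Im p|\le d$. Therefore, for $|x|\le d$,
\begin{equation}\label{Xi}
\int_\RR|\Xi(x+iy)|\,dy\le Cd,\qquad|\Xi(x+iy)|\le Ce^{-|y-\lambda|}\ \text{ if }|y-\lambda|\ge\lambda/2 .
\end{equation}
Also $\Xi(ip)\ge1/C$ for $p\in[\lambda,\lambda+d]$.

We integrate \eqref{gauss} against $\chi$. For $|\omega-\lambda|>\lambda/4$, the left side of \eqref{gauss} is at most $e^{Ch}\|f\|_{-1}$, and the integral of $\chi$ over this set is $O(e^{-\lambda})$. We then move the contour out to $\Gamma_d$, by Lemma \ref{res}(b) and \eqref{Xi}. The result is
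$$\Big\|\int_{\Gamma_d}\Xi F\,dz\Big\|\le e^{C\lambda^\beta}\NN(f)+C\lambda^{-1}\|f\|_{-1}.$$
On $\Gamma_d$ the attenuation is a small perturbation:
$$\|W-R_0f\|=\|R_0MW\|\le\frac C{\lambda d}\cdot\lambda^{1+\beta}\cdot\frac{\|f\|_{-1}}d .$$
So replacing $F$ by $R_0f-f_1$ changes the integral by at most $C\lambda^\beta d^{-1}\|f\|_{-1}=C\lambda^{-\eta}\|f\|_{-1}$. By \eqref{Xi} we may then extend the segments to full lines. The constant $f_1$ contributes nothing, and the residue theorem gives
$$\frac1{2\pi i}\Big(\int_{\Re z=d}-\int_{\Re z=-d}\Big)\Xi(z)R_0(z)f\,dz=\frac{\Xi(i\sqrt L)-\Xi(-i\sqrt L)}{2i\sqrt L}f .$$
On $[\lambda,\lambda+d]$ this multiplier has modulus at least $1/(C\lambda)$. This proves \eqref{window}.

{\it Step 2: $\NN(f)=0$ implies $f=0$.} We may assume that $f$ is real. Let $R\ge T$ be arbitrary and take $h=\omega/Q$. By Proposition \ref{small} and Lemma \ref{trace}, $\|Y(t)\|$ decays exponentially as $\omega\to\infty$, uniformly for $t\in[T/4,R]$. Since $\|Y(t)\|_1$ grows at most polynomially, the trace of $Y(t)$ on $\partial\Omega$ also decays exponentially.

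We recall the FBI characterization of analyticity \cite{Sj}. A distribution $y$ of at most exponential growth is real analytic on an open interval if
$$\int e^{-|\omega|(t-t')^2/2Q-i\omega t'}y(t')\,dt'$$
decays exponentially as $\omega\to\pm\infty$, uniformly for $t$ in that interval. Apply it to $y=\int_{\partial\Omega}w\psi\,dS$ with $\psi$ real; negative $\omega$ follow by conjugation. Then $y$ is analytic on $(T/4,R)$, and it vanishes for $t<T$. As $R$ and $\psi$ are arbitrary, $w|_{\partial\Omega}=0$ for all times.

By the analytic Fredholm theorem, \eqref{F} defines a meromorphic function $F:\mathcal R\to H_2$. Its trace on $\partial\Omega$ vanishes for $\Re z\ge1$ on the principal sheet, hence identically. Together with the Neumann condition, this gives $F(z)\in H^2_0(\Omega)$. For $v\in H_0^2(\Omega)$ and $\tau>0$,
$$\tau\|e^{\tau x_1}v\|\le C\|e^{\tau x_1}\Delta v\| .$$
Indeed, the symmetric and skew parts of $\Delta+\tau^2-2\tau\partial_1$ commute, and Poincar\'e's inequality applies to $\partial_1$. Taking $\tau=C(1+|z|^2)$ to absorb $q(z)$, we find
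$$\|F(z)\|\le Ce^{C|z|^2}\|f\|_{-1}$$
away from the poles, uniformly on $\mathcal R$. So there are no poles.

By this bound and Lemma \ref{res}(b), $F$ is bounded outside the sectors $|\arg z-\pi/2-j\pi|<\pi/8$, $j\in\mathbb Z$. These have opening $\pi/4$, so the Phragm\'en--Lindel\"of principle bounds $F$ inside them, uniformly in $j$. Thus $F$ is a bounded entire function of $\log z$, and $F\equiv F(1)=0$. But $W(z)\to0$ as $z\to+\infty$. Hence $f_1=0$ and $f=0$.

{\it Step 3: summation.} Let $\lambda_0$ be large and $\lambda_{j+1}=\lambda_j+\lambda_j^{1-\eta}$. An interval $[\mu,2\mu]$ contains at most $C\mu^\eta$ of these points, so $\sum_j\lambda_j^{-2\eta}\le C\lambda_0^{-\eta}$. Adding the squares of \eqref{window}, we can fix $\lambda_0$ so that
$$\|\Pi_{[\lambda_0,\lambda]}f\|_{-1}\le Ce^{C\lambda^\beta}\NN(f)+\tfrac14\|f\|_{-1}\qquad\text{for }\lambda\ge\lambda_0 .$$
We also have
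$$\|\Pi_{[0,\lambda_0]}f\|_{-1}\le C\NN(f)+\tfrac14\|f\|_{-1}.$$
Otherwise there would be unit vectors $f^{(j)}$ with $\NN(f^{(j)})\to0$ and $\|\Pi_{[0,\lambda_0]}f^{(j)}\|_{-1}\ge1/4$. A weak limit $f$ would have $\NN(f)=0$, and it would be nonzero because the projection has finite rank. This contradicts Step 2. The two inequalities together prove the proposition.
\end{proof}

We return to the absorbing walls. It suffices to prove \eqref{weak} for $T=T_0$, since $\|\Lambda f\|_\Sigma$ increases with $T$. The Laplace transform of $w-Ju$ is $P(z)^{-1}$ applied to the functional $\psi\mapsto\int_{\partial\Omega}\gamma\hat u\psi\,dS$. For $t<T$, causality lets us replace $u|_{\partial\Omega}$ by $\Lambda f$ extended by zero. Lemma \ref{res}(a) and Plancherel's formula then give
\begin{equation}\label{compare}
\NN(f)\le\|J^{k_0}(w-Ju)\|_{L^2(\Sigma)}+\|J^{k_0+1}u\|_{L^2(\Sigma)}\le C\|\Lambda f\|_\Sigma .
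\end{equation}
Since $\|\Pi_{(\lambda,\infty)}f\|_{-1}\le\lambda^{-1}\|f\|$, Proposition \ref{obs} yields \eqref{weak}.

For $\mu\ge1$ we have $\|f\|\le2\mu\|f\|_{-1}+\mu^{-s}\|f\|_s$. Insert \eqref{weak} with $\lambda$ a large multiple of $\mu$. This gives
\begin{equation}\label{strong}
\|f\|\le Ce^{C\mu^\beta}\|\Lambda f\|_\Sigma+2\mu^{-s}\|f\|_s .
\end{equation}
In particular $\Lambda$ is injective. If $\|f\|_s/\|\Lambda f\|_\Sigma$ is large, we choose $C\mu^\beta=\frac12\log(\|f\|_s/\|\Lambda f\|_\Sigma)$ and obtain \eqref{log}. Otherwise \eqref{log} is trivial. This proves (a).

For (b), note that $f-\sum_{j<N}\KK^j\AA\Lambda f=\KK^Nf$. By \eqref{adjoint} and injectivity, the spectral theorem gives $\KK^Nf\to0$. It also gives the standard bounds for a Landweber iteration \cite{EHN},
$$\|\Lambda\KK^N\|^2\le\sup_{0\le x\le1}x(1-x)^{2N}\le\frac1N,\qquad\Big\|\sum_{j<N}\KK^j\AA\Big\|^2\le\sup_{0<x\le1}\frac{(1-(1-x)^N)^2}x\le N .$$
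Apply \eqref{weak} to $\KK^Nf$, with $C\lambda^\beta=\frac14\log N$ and $N$ large. We find $\|\KK^N\|_{H\to H_{-1}}\le C(\log N)^{-1/\beta}$. By duality the same bound holds from $H_1$ to $H$. Interpolation with $\|\KK^N\|\le1$ gives $\|\KK^Nf\|\le C(\log N)^{-s/\beta}\|f\|_s$ for $0<s\le1$, and \eqref{rate} follows. \qed

\begin{remark}\label{other}
Part (a) uses the boundary condition only through \eqref{compare}. For a solution with another boundary condition, $w-Ju$ solves the Neumann problem with data $-J\partial_\nu u$. The same argument then bounds $\NN(f)$ by any fixed time integrals of the Cauchy data of $u$, once $k_0$ is large. So for any fixed $l\ge0$, \eqref{weak} and \eqref{log} hold under the Dirichlet condition, with $\|J^l\partial_\nu u\|_{L^2(0,T;H^{-1/2}(\partial\Omega))}$ in place of $\|\Lambda f\|_\Sigma$. They also hold in free space, with $c=1$ and $M=0$ outside $\Omega$, for the norm $\|J^lu\|_{L^2(0,T;H^{1/2}(\partial\Omega))}$. In that case $\partial_\nu u$ is given by the exterior Dirichlet-to-Neumann map, which is holomorphic and polynomially bounded from $H^{1/2}$ to $H^{-1/2}$ for $\Re z\ge1$.
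\end{remark}
\bigskip

\centerline{\sc 6. Optimality}

We prove Theorem \ref{sharp}. Let $X_k\subset C_0^\infty(D)$ be spanned by $k$ translates, with disjoint supports, of a fixed bump function rescaled to diameter $k^{-1/n}/C$. Then $\|f\|_s\le C_sk^{s/n}\|f\|$ on $X_k$. Use \eqref{strong} with $s=1$ and $\mu$ a large multiple of $k^{1/n}$. We get $\|f\|\le C\exp(Ck^{\beta/n})\|\Lambda f\|_\Sigma$ on $X_k$, and the min--max principle gives the lower bound for $\mu_k$. This part does not use the assumption on $D'$.

For the upper bound we show that the time reversal $\AA=\Lambda^*$ produces Gevrey functions in $D$. That such smoothing causes instability is a general principle, see \cite{KRS}. For smooth $g$ supported in $\Sigma$, \eqref{V} gives
$$\AA g=-\frac1{2\pi i}\int_{\Re z=1}e^{zT}zV(z)\,dz,\qquad\|V(z)\|_1\le C|z|\|g\|_\Sigma .$$
In $D'$ we have $(-\Delta+p^2)V=0$ with the constant $p=\sqrt{q(z)}/c$, $\Re p>0$. On the line $\Re z=1$, all terms of $q$ have imaginary parts of the same sign. Hence $|\Im q|\ge|z|^{1+\beta}/C$ for $|\Im z|\ge1$. Since $|p|\le C|z|$, it follows that $\Re p\ge|z|^\beta/C$ on the whole line.

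Take $\psi\in C_0^\infty(D')$ equal to 1 near $\overline D$. In $D$ we have $V=G_p*([-\Delta,\psi]V)$, where
$$G_p(x)=(2\pi)^{-n/2}(p/|x|)^{n/2-1}K_{n/2-1}(p|x|)$$
and $K_{n/2-1}$ is the modified Bessel function. Only $x$ in a compact subset of $\RR^n\setminus0$ occur. For such $x$, the asymptotics of the Bessel function give
$$|G_p(x+\xi)|\le C|z|^n\exp\big(-|z|^\beta/C+C|z||\xi|\big),\qquad\xi\in\CC^n,\ |\xi|\le r_0,$$
with $r_0$ small. Let $\theta$ be a multi-index of length $j\ge1$. Cauchy's inequalities with radius $\min(r_0,j/|z|)$ yield
$$\sup_D|\partial^\theta\AA g|\le C^{j+1}\|g\|_\Sigma\int_{\Re z=1}(j+|z|)^j|z|^{n+2}e^{-|z|^\beta/C}|dz|\le C_1^{j+1}j^{j/\beta}\|g\|_\Sigma .$$

Cut $D$ into at most $Cb^{-n}$ convex pieces of diameter at most $b$. On each piece, replace $\AA g$ by a Taylor polynomial of degree $j-1$. The error is at most $C(C_2\,b\,j^{1/\beta-1})^j\|g\|_\Sigma$, which equals $Ce^{-j}\|g\|_\Sigma$ for $b=j^{1-1/\beta}/(eC_2)$. The piecewise polynomials form a space of dimension at most $C(j/b)^n\le C'j^{n/\beta}$. So the adjoint of $\Lambda|_{L^2(D)}$ is within $Ce^{-j}$ of an operator of rank at most $C'j^{n/\beta}$. This is the upper bound for $\mu_k$.

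Finally, by the min--max principle $X_k$ contains a nonzero $f$ with $\|\Lambda f\|_\Sigma\le\mu_k\|f\|$. Normalize $\|f\|_s=1$, so that $C_s^{-1}k^{-s/n}\le\|f\|\le1$. Choosing $k$ to be a large multiple of $|\log\delta|^{n/\beta}$ makes $\mu_k\le\delta$ and completes the proof. \qed

\renewcommand{\refname}{\centerline{\large\sc References}}
\end{document}
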